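\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\PolyCpx}{\mathbf{PolyCpx}}
\newcommand{\WaldCat}{\mathbf{WaldCat}}
\newcommand{\bt}{\bullet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\begin{abstract}
Zakharevich showed that bar constructions on simplicial polytope complexes
model both deloopings and cofibers of their Waldhausen $K$-theory spectra.  In
this paper we give a short proof of these two theorems.  The mapping cone of
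$K(g)$ maps directly to the $K$-theory of the bar construction on $g$.  In each
simplicial degree this map is equivalent to the inclusion of a wedge into a
product, and counting cells shows that it is $(2k-1)$-connected on $k$-th
spaces.  We use neither the additivity theorem nor any analysis of the filtered
objects in the $S_\bt$-construction.
\end{abstract}

\title{Simplicial Polytope Complexes and Mapping Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the two main theorems of \cite{Z13}.  A polytope complex
$\C$, as defined in \cite{Z12}, records a collection of objects together with
the ways in which they may be cut up and moved.  Formal sums of these objects
make up a Waldhausen category $\SC(\C)$, whose $K_0$ is the scissors congruence
group of $\C$.  A simplicial polytope complex $\C_\bt$ then has a $K$-theory
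spectrum $K(\C_\bt)$, with $k$-th space $|wS_\bt^{(k)}\SC(\C_\bt)|$.
Zakharevich proved that deloopings and cofibers of these spectra can be written
down using nothing but wedges.

\begin{theorem}[Zakharevich] \label{thm:deloop}
For a simplicial polytope complex $\C_\bt$, write $\sigma\C_\bt$ for its bar
construction, which has $\C_n^{\vee n}$ in degree $n$.  There is an equivalence
of spectra $K(\C_\bt)\simeq \Omega K(\sigma\C_\bt)$.
\end{theorem}

\begin{theorem}[Zakharevich] \label{thm:cofiber}
For a morphism $g:\C_\bt\to\D_\bt$ of simplicial polytope complexes, write
$(\D/g)_\bt$ for its bar construction, which has $\D_n\vee\C_n^{\vee n}$ in
degree $n$.  The morphism $g$ and the inclusion of $\D_\bt$ induce a cofiber
sequence of spectra
\[K(\C_\bt)\longrightarrow K(\D_\bt)\longrightarrow K((\D/g)_\bt).\]
\end{theorem}

The simplicial structure maps are spelled out in definition \ref{def:bar}.

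The proof in \cite{Z13} models the $S_\bt$-construction itself by polytope
complexes.  It restricts to ``layered'' morphisms of filtered objects, ``combs''
each filtered object into strands, and describes the strands by auxiliary
complexes $f_n\C$.  It then applies Waldhausen's fibration sequence
\cite[1.5.5--1.5.7]{W85}, which rests on the additivity theorem, and finally
removes the $f_n\C$ by an approximation argument based on Quillen's Theorem A.
The one other route that we know of goes through assemblers.  Theorem C of
\cite{Z17a} is the analog of theorem \ref{thm:cofiber} for a $K$-theory spectrum
defined by a $\Gamma$-space, and section 2 of \cite{Z17b} transfers it to
Waldhausen $K$-theory by comparing the two spectra.  That comparison quotes the
layering and combing results of \cite{Z13}, so both routes depend on
understanding the categories $S_n\SC(\C)$.

It turns out that there is no need to understand them.  The mapping cone of a
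map $X\to Y$ of pointed simplicial sets has $Y_n\vee X_n^{\vee n}$ as its set of
$n$-simplices, which is the formula defining $\D/g$.  The inclusions of wedge
summands therefore give a map
\[\alpha:\Cone K(g)\longrightarrow K((\D/g)_\bt).\]
Since $\SC$ takes wedges to products, in each simplicial degree $\alpha$ is
equivalent to the inclusion of a wedge into a product.  Since $S_0$ is trivial,
the $k$-th space of a $K$-theory spectrum has only the basepoint below dimension
$k$, so on $k$-th spaces the wedge and the product agree below dimension $2k$.
Thus $\alpha$ is an equivalence.  This is theorem \ref{thm:cofiber}, and theorem
\ref{thm:deloop} is the case $\D_\bt=0$.

The ingredients of this argument are known.  Exchanging wedges for products one
simplicial degree at a time is a standard device in the theory of
$\Gamma$-spaces (\cite{S74}, \cite[section 4]{BF78}).  Thomason \cite{T82}
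showed that the $K$-theory of symmetric monoidal categories preserves homotopy
colimits, mapping cones among them, and the equivalence between wedges and
products is used in \cite{BGMMZ} to prove a version of this for homotopy orbits
in scissors congruence.  The splitting of $\SC$ on a wedge is noted in
\cite[section 5]{Z12}, and the likeness between $\D/g$ and the usual simplicial
cofiber is pointed out in \cite{Z17c}.  The closest earlier result is
\cite[Theorem C]{Z17a}, and we claim nothing new in its $\Gamma$-space setting.
Our point is that the argument can be run on the $S_\bt$-construction directly,
which removes the comparison between the two models and everything beneath it.
The description of $S_n\SC(\C)$ in \cite{Z13}, the approximation theorem, and
its application to homogeneous manifolds are separate results, which we neither
use nor reprove.

Section 2 recalls the definitions and the standard facts that we need.  Section
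3 estimates the $K$-theory of a wedge.  Section 4 proves theorem
\ref{thm:cofiber}, and section 5 deduces theorem \ref{thm:deloop}.

\section{Preliminaries}

\subsection{Notation}

A \textsl{spectrum} $X$ is a sequence of pointed simplicial sets $X_k$ with maps
$S^1\wedge X_k\to X_{k+1}$.  An \textsl{equivalence} of spectra is a map which
induces isomorphisms on all of the groups
$\pi_iX=\operatorname{colim}_k\pi_{i+k}|X_k|$.  Realizations and their products
are taken in compactly generated spaces.  A map of spaces is
\textsl{$m$-connected} if, for every basepoint, it is bijective on $\pi_i$ for
$i<m$ and surjective on $\pi_m$.

The \textsl{mapping cone} of a map $f:X\to Y$ of pointed simplicial sets is
\[\Cone f=Y\cup_f(X\wedge\Delta^1),\]
where $\Delta^1$ is pointed at the vertex $0$ and $X$ is included at the vertex
$1$.  Wedges and mapping cones of spectra are formed levelwise, as is the
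diagonal $\diag$ of a simplicial spectrum.  To show that
$X\xrightarrow{f}Y\to Z$ is a cofiber sequence of spectra it suffices to extend
$Y\to Z$ to an equivalence $\Cone f\to Z$.

We will use the following standard form of the realization lemma.

\begin{lemma}[{\cite[lemma 2.4]{ERW}}] \label{lem:real}
Let $f:X_\bt\to Y_\bt$ be a map of bisimplicial sets.  If the map of simplicial
sets $f_n:X_n\to Y_n$ is $m$-connected for every $n$, then $\diag f$ is
$m$-connected.
\end{lemma}

(The reference concerns the fat realization of $n\mapsto|X_n|$, which is
naturally equivalent to $|\diag X_\bt|$ by \cite[proposition A.1]{S74}.)

\subsection{The $K$-theory of a Waldhausen category}

Let $\E$ be a small Waldhausen category.  Recall from \cite[section 1.3]{W85}
that $S_n\E$ is the Waldhausen category of sequences of cofibrations
$*=A_0\rightarrowtail A_1\rightarrowtail\cdots\rightarrowtail A_n$ with chosen
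subquotients.  In particular, $S_n\E$ is the trivial category if $n=0$ or if
$\E$ is trivial.  Writing $S_\bt^{(k)}$ for the $k$-fold iterate, $w$ for the
subcategory of weak equivalences and $N$ for the nerve, we set
\[K(\E)_k=\diag NwS_\bt^{(k)}\E.\]
The identification $S_1\E\cong\E$ gives structure maps, natural in exact
functors, which make $K(\E)$ a spectrum.  We call an exact functor an
\textsl{exact equivalence} if it has an exact inverse up to natural isomorphism.

\begin{lemma} \label{lem:K}
Let $k\geq1$.
\begin{enumerate}
\item The functor $K(-)_k$ preserves finite products, and takes exact
equivalences to homotopy equivalences.
\item The space $|K(\E)_k|$ has a CW structure in which every cell other than
the basepoint has dimension at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each of $S_n$, $w$, $N$ and $\diag$ preserves finite products.  As
isomorphisms are weak equivalences, a natural isomorphism of exact functors
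induces natural transformations on the categories $wS_{n_1}\cdots S_{n_k}\E$.
These are compatible with the simplicial operators, so they give a homotopy on
$K(\E)_k$.

(2) The realization of the diagonal of a multisimplicial set is homeomorphic to
its realization in all directions at once.  Thus $|K(\E)_k|$ has one cell
$\Delta^q\times\Delta^{n_1}\times\cdots\times\Delta^{n_k}$ for each element of
$N_qwS_{n_1}\cdots S_{n_k}\E$ which is nondegenerate in every direction.  If
some $n_i$ is zero then the category is trivial, and contributes only the
basepoint and its degeneracies.  Every other cell has $n_i\geq1$ for all $i$.
\end{proof}

\subsection{Polytope complexes}

A polytope complex $\C$ is a small double category in which the vertical
morphisms form a preorder with pullbacks, an initial object $\varnothing$ and a
Grothendieck topology, and the horizontal morphisms form a groupoid along which
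vertical morphisms can be pulled back.  The full list of axioms is in
\cite[section 3]{Z12}.  The noninitial objects are called \textsl{polytopes}.
The \textsl{wedge} $\C\vee\D$ is the union of $\C$ and $\D$ along $\varnothing$,
with the morphisms and covering families of its two summands.  We write
$\C^{\vee n}$ for the wedge of $n$ copies of $\C$, and $0$ for the complex with
no polytopes.

The objects of the Waldhausen category $\SC(\C)$ \cite[section 4]{Z12} are the
finite families $A=\{a_i\}_{i\in I}$ of polytopes, and its zero object is the
empty family.  A morphism from $A$ to $B=\{b_j\}_{j\in J}$ is an isomorphism
class of spans
\[A\xleftarrow{\ p\ }\{c_l\}_{l\in L}\xrightarrow{\ \tau\ }B.\]
Here $p$ is a function $L\to I$ together with vertical morphisms
$c_l\to a_{p(l)}$, such that $c_l\times_{a_i}c_{l'}=\varnothing$ for distinct
$l,l'\in p^{-1}(i)$, and $\tau$ is a function $L\to J$ together with horizontal
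morphisms $c_l\to b_{\tau(l)}$.  Spans are composed by pullback.  A morphism is
a cofibration (resp.\ weak equivalence) if $\{c_l\}_{l\in p^{-1}(i)}$ covers
$a_i$ for every $i$ and $\tau:L\to J$ is injective (resp.\ bijective).

As in \cite[section 3]{Z13}, a morphism of polytope complexes may send a
polytope to a finite family of pairwise disjoint polytopes, and it acts on $\SC$
by substituting this family for the polytope.  In the resulting category
$\PolyCpx$ the complex $0$ is a zero object, and morphisms out of a wedge are
specified one summand at a time.  The functor $\SC:\PolyCpx\to\WaldCat$ is
needed in order to state the theorems, and it is all that we take from
\cite{Z13}; our proof never looks inside a general morphism of $\PolyCpx$.

We write $K(\C)=K(\SC(\C))$.  A \textsl{simplicial polytope complex} is a
simplicial object $\C_\bt$ of $\PolyCpx$, and its $K$-theory is
\[K(\C_\bt)=\diag\big(n\longmapsto K(\C_n)\big).\]
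The $k$-th level of this spectrum realizes to the space
$|wS_\bt^{(k)}\SC(\C_\bt)|$ of the introduction.

\section{Wedges}

This section contains the only step which depends on the definition of $\SC$,
apart from the triviality of $\SC(0)$.

\begin{lemma} \label{lem:wedge}
Let $\A_0,\ldots,\A_n$ be polytope complexes and let $k\geq1$.  The map
\[K(\A_0)_k\vee\cdots\vee K(\A_n)_k\longrightarrow K(\A_0\vee\cdots\vee\A_n)_k\]
induced by the inclusions of the summands is $(2k-1)$-connected.
\end{lemma}

\begin{proof}
Write $\A=\A_0\vee\cdots\vee\A_n$.  Each polytope of $\A$ lies in exactly one
summand, no vertical or horizontal morphism joins polytopes of different
summands, and pullbacks over a polytope and covers of it are computed in its own
summand.  Sorting the polytopes of each family and of each span by summand
therefore defines a functor
\[P:\SC(\A)\longrightarrow\SC(\A_0)\times\cdots\times\SC(\A_n),\]
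and a morphism is a cofibration (resp.\ weak equivalence) exactly when each of
its $n+1$ parts is.  Disjoint union of families and of spans is inverse to $P$
up to reindexing, which is a natural isomorphism.  Both functors preserve the
zero object, and as equivalences of categories they preserve pushouts.  Thus $P$
is an exact equivalence, and by lemma \ref{lem:K}(1) the second map in
\[\bigvee_{j=0}^n|K(\A_j)_k|\longrightarrow|K(\A)_k|
  \xrightarrow{\ P\ }\prod_{j=0}^n|K(\A_j)_k|\]
is a homotopy equivalence.

A family in $\A_j$ is sorted into itself and $n$ empty families, so the
composite is the standard inclusion of the wedge into the product.  A product
cell outside the wedge has at least two factors other than the basepoint, so by
lemma \ref{lem:K}(2) it has dimension at least $2k$.  Hence the composite is
$(2k-1)$-connected, and so is the first map.
\end{proof}

\section{Cofibers}

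Our aim is now to compare $K((\D/g)_\bt)$ with the mapping cone of $K(g)$.  We
begin by writing the bar construction in a form which applies equally to
polytope complexes, pointed sets and spectra.

\begin{definition} \label{def:bar}
Let $g:\C_\bt\to\D_\bt$ be a morphism of simplicial objects in any of these
three categories.  We set
\[(\D/g)_n=\D_n\vee\C_n^{\vee n},\]
where the copies of $\C_n$ are indexed by the $n$ nonconstant order-preserving
maps $t:[n]\to[1]$.  A morphism $\theta:[m]\to[n]$ of $\Delta$ acts on the first
summand by $\theta^*:\D_n\to\D_m$, and on the copy of $\C_n$ indexed by $t$ by
\[\begin{cases}
\theta^*:\C_n\to\C_m\text{, into the copy indexed by }t\theta,
  &\text{if $t\theta$ is nonconstant,}\\
g_m\theta^*:\C_n\to\D_m &\text{if $t\theta$ is constant at $1$,}\\
\text{the zero morphism} &\text{if $t\theta$ is constant at $0$.}
\end{cases}\]
This is functorial in $\theta$, because $g$ is simplicial and constant maps stay
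constant.  When $\D_\bt=0$ we write $\sigma\C_\bt$ for $(\D/g)_\bt$.
\end{definition}

To see that this is the construction in \cite{Z13}, number the copies of $\C_n$
from $1$ to $n$ by the size of $t^{-1}(0)$.  Then $\partial_0$ sends the first
copy to $\D_{n-1}$ by $g_{n-1}\partial_0$ and shifts the others down,
$\partial_i$ folds together copies $i$ and $i+1$ for $0<i<n$, and $\partial_n$
sends the last copy to zero.  The $i$-th degeneracy misses copy $i+1$.

\begin{lemma} \label{lem:cone}
For any map $f:X_\bt\to Y_\bt$ of simplicial spectra,
$\diag(Y/f)_\bt\cong\Cone(\diag f)$, naturally in $f$ and under $\diag Y_\bt$.
\end{lemma}

\begin{proof}
First let $h:U\to V$ be a map of pointed simplicial sets.  An $n$-simplex of
$U\wedge\Delta^1$ is a pair $(u,t)$ with $u\in U_n$ and $t:[n]\to[1]$, which is
identified with the basepoint if $u$ is the basepoint or $t$ is constant at $0$;
the operators are $\theta^*(u,t)=(\theta^*u,t\theta)$.  In $\Cone h$ we also
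identify $(u,t)$ with $h(u)\in V_n$ if $t$ is constant at $1$.  Thus $\Cone h$
is exactly $(V/h)_\bt$, formed in pointed sets.

Wedges of spectra are computed separately in each level and each simplicial
degree, so level $k$ of $\diag(Y/f)_\bt$ is this construction applied to
$h=(\diag f)_k$.  These identifications respect the structure maps of the
spectra, which on both sides act one summand at a time.
\end{proof}

Theorem \ref{thm:cofiber} is a consequence of the following more precise
statement.

\begin{proposition} \label{prop:main}
For any morphism $g:\C_\bt\to\D_\bt$ of simplicial polytope complexes, the map
$K(\D_\bt)\to K((\D/g)_\bt)$ extends, naturally in $g$, to a map of spectra
\[\alpha:\Cone K(g)\longrightarrow K((\D/g)_\bt)\]
which is $(2k-1)$-connected on level $k$ for all $k\geq1$.  In particular,
$\alpha$ is an equivalence.
\end{proposition}

\begin{proof}
The inclusions of the summands induce maps of spectra
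\[\alpha_n:K(\D_n)\vee K(\C_n)^{\vee n}\longrightarrow
  K(\D_n\vee\C_n^{\vee n}).\]
We make the left-hand side into a simplicial spectrum by applying definition
\ref{def:bar} to the maps $K(g_n)$.  Since $\SC(0)$ is trivial, $K$ takes zero
morphisms to zero morphisms.  Hence on each summand both $\alpha_m\theta^*$ and
$K(\theta^*)\alpha_n$ are obtained by applying $K$ to the morphism into
$(\D/g)_m$ which definition \ref{def:bar} prescribes for that summand.  The
$\alpha_n$ therefore form a map of simplicial spectra, and we let $\alpha$ be
its diagonal.  Its source is $\Cone K(g)$ by lemma \ref{lem:cone}, and its
target is $K((\D/g)_\bt)$ by definition.  By construction it is natural in $g$
and extends the given map on $K(\D_\bt)$.

On level $k\geq 1$ every $\alpha_n$ is $(2k-1)$-connected by lemma
\ref{lem:wedge}, so by lemma \ref{lem:real} the same is true of $\alpha$.  Thus
level $k$ of $\alpha$ is bijective on $\pi_{i+k}$ as soon as $k>i+1$.  Passing
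to the colimit over $k$, we see that $\alpha$ is an isomorphism on $\pi_i$ for
every $i$.
\end{proof}

\section{Deloopings}

It remains to specialize to the morphism $\C_\bt\to0$.

\begin{proof}[Proof of theorem \ref{thm:deloop}]
The spectrum $K(0)$ is a point on every level, so the mapping cone of
$K(\C_\bt)\to K(0)$ is $K(\C_\bt)\wedge S^1$.  Proposition \ref{prop:main}
therefore gives an equivalence
$\alpha:K(\C_\bt)\wedge S^1\to K(\sigma\C_\bt)$.  After levelwise realization
its adjoint is the composite
\[K(\C_\bt)\longrightarrow\Omega\big(K(\C_\bt)\wedge S^1\big)
  \xrightarrow{\ \Omega\alpha\ }\Omega K(\sigma\C_\bt).\]
The unit $X\to\Omega(X\wedge S^1)$ is an equivalence for every spectrum $X$
\cite[theorem 7.4]{MMSS}, and $\Omega\alpha$ is an equivalence because $\Omega$
shifts homotopy groups.
\end{proof}

\begin{remark}
The naturality of $\alpha$ also identifies the next map in the cofiber sequence.
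Comparing $g$ with $\C_\bt\to0$ shows that the collapse
$\Cone K(g)\to K(\C_\bt)\wedge S^1$ corresponds to the map induced by the
projection $(\D/g)_\bt\to\sigma\C_\bt$.  Thus every map in the exact triangle
\[K(\C_\bt)\longrightarrow K(\D_\bt)\longrightarrow K((\D/g)_\bt)
  \longrightarrow K(\sigma\C_\bt)\]
comes from a morphism of simplicial polytope complexes.
\end{remark}

As an example we recover the models for spheres found in \cite{Z13}.  The
complex $\mathcal S$ with a single polytope and no nontrivial covers or
automorphisms has the sphere spectrum as its $K$-theory \cite[section 5]{Z12}.
Applying $\sigma$ to it $r$ times gives a simplicial polytope complex with
$\mathcal S^{\vee n^r}$ in degree $n$, and by theorem \ref{thm:deloop} the
$K$-theory of this complex is equivalent to $\Sigma^\infty S^r$.

\end{document}
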